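\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bz}{\mathbf 0}
\newcommand{\bo}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Real}{Re}
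\DeclareMathOperator{\ord}{ord}

\title{Representations for the $N$-Body T-Matrix and Resolvent\\ in Unphysical Sheets, and Resonances as Zeros\\ of Reduced Scattering Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of any number of particles with finite-range interactions is considered, the thresholds of its subsystems being regular. At every threshold, the change of the continued resolvent and T-matrix from one energy sheet to the next is expressed through the inverse of a reduced scattering matrix. The representation holds in the whole half-plane, cut along the rays generated by subsystem resonances. All diagonal blocks of the scattering matrix, multicluster ones included, are continued meromorphically. Resonances are identified, with multiplicities, with zeros of the reduced matrix. For three particles, Motovilov's representation is thereby extended from parabolic domains to the entire neighboring sheets. For four particles, the unreduced scattering matrix is shown to have no continuation in general.
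\end{abstract}

\section{Introduction}

Resonances of a quantum system can be introduced in three ways: as poles of the continued scattering matrix, as poles of the continued resolvent, and as eigenvalues of a complex-scaled Hamiltonian. For two particles with a finite-range force these notions agree. The first two are tied together by an explicit formula, which gives the resolvent on the second sheet through the resolvent and the inverse scattering matrix on the first. This paper deals with the corresponding formula for $N$ particles.

The $N$-body resolvent can be continued by the complex scaling of {\sc Balslev} and {\sc Combes} \cite{BC}. For nonanalytic potentials one uses the distortions of {\sc Hunziker} \cite{Hu} and {\sc G\'erard} \cite{Ge}. Much less is known about the scattering matrix. Amplitudes between two-cluster channels were continued by {\sc Hagedorn} \cite{H1} for $N\le4$, by {\sc Balslev} \cite{B2} and {\sc Derezi\'nski} \cite{De} below the three-cluster threshold, and by {\sc Bommier} \cite{Bo} for long-range forces. For dilation-analytic potentials, {\sc Balslev} \cite{B1} continued the diagonal elements of the three-body scattering matrix. {\sc Sigal} \cite{S1,S2} obtained many-body results of this kind, notably for single-channel systems. For general multichannel systems, {\sc Skibsted} \cite{Sk} proved that the scattering matrix is unitary and strongly continuous at real nonthreshold energies.

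The work closest to ours is that of {\sc Motovilov} \cite{M}; see also \cite{M2} and, for a multichannel Friedrichs--Faddeev model, \cite{KM}. By solving the continued Faddeev equations, he expressed the three-body T-matrix and resolvent on an unphysical sheet $\Pi_l$ through physical-sheet quantities. In our normalization his formula for the resolvent is
\begin{equation}\label{mot}
R(z)\big|_{\Pi_l}=R(z)-2\pi i\,\Gamma_l^\dagger(z)\,\cE\,S_l^{-1}(z)\,\Gamma_l(z).
\end{equation}
Here $S_l$ is a truncation of the scattering matrix, $\Gamma_l$ consists of scattering wave functions, and $\cE$ reverses momenta. The formula is established in domains $\Pi_l^{\rm(hol)}$, which lie inside a parabola as soon as one pair has a bound state. The analysis of the equation $S_l(z)\mathcal A=0$ for the resonances is left open in \cite{M}.

We remove the restriction to three particles and the restriction to a parabola. Let $\lambda_1<\lambda_2<\dots$ be the thresholds. Let $R_m^+$ and $R_m^-$ be the continuations of the resolvent from the lower half-plane which pass just to the right and just to the left of $\lambda_m$. Our main result (Theorem~\ref{main}) is the representation
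\begin{equation}\label{intro}
R_m^+(z)=R_m^-(z)-2\pi i\,\Phi_m^\dagger(z)\,\cE\,\Sigma_m^{-1}(z)\,\Phi_m(z),
\end{equation}
together with its counterpart for the components of the T-matrix. It holds for every $N$ and every $m$, in the whole upper half-plane cut along the rays generated by subsystem resonances. The operators $\Sigma_m$ and $\Phi_m$ are on-shell and half-on-shell values of a T-matrix on the sheet of $R_m^-$. We call $\Sigma_m$ the \emph{reduced scattering matrix}. Its inverse is the meromorphic continuation of $S_{mm}(E)^*$, where $S_{mm}$ is the block of the physical scattering matrix between the channels opening at $\lambda_m$. These channels may have any number of clusters. Moreover, $\Sigma_m$ is a Fredholm function, and its order at a point is the difference of the resonance multiplicities on the two sheets (Theorem~\ref{zeros}).

For $N=3$, the sum of the formulas \eqref{intro} over the open thresholds is \eqref{mot} after block Gaussian elimination, with $\Sigma_m$ the Schur complements. In this form \eqref{mot} holds on the entire sheets neighboring the physical one. We also enlarge its domain on the remote two-body sheets. For $N\ge4$ a change of form is unavoidable, since the off-diagonal blocks of $S_l$ need not have any continuation.

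We assume that the potentials have compact support and that the subsystems have no eigenvalues or virtual levels at their thresholds. The latter condition is customary in stationary scattering theory \cite{F,H2,S1}. It is void below the three-cluster threshold, and we have not removed it above. The exponentially decreasing potentials also admitted in \cite{M} are not treated. Nor do we compute the jumps at complex thresholds. For $N\ge4$, therefore, \eqref{intro} is iterated down to the physical sheet only where no subsystem resonance intervenes.

Several of our tools are borrowed. The distortion is G\'erard's, built on {\sc Graf}'s vector field \cite{Gr} and taken to large angles in the spirit of \cite{SZ}. Bound clusters are treated as new elementary particles, an idea of {\sc Weinberg} \cite{W}. The cluster expansion is organized by the graded algebras of \cite{ABG,DG}, and the free estimates are those of \cite{K,IO}. The main new step is a single integral equation which contains all channels and stays Fredholm on the edges of all rotated cuts, down to zero rotation angle.

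Sec.~2 fixes the notation, and Sec.~3 describes the distortion. The equation is derived in Sec.~4 and solved in Sec.~5. The sheets are described in Sec.~6. The representations are proved in Sec.~7 and applied to resonances in Sec.~8. Sec.~9 contains the comparison with \eqref{mot}.

\section{Notations}

We consider $N\ge3$ particles in $\R^d$, $d\ge3$. The center-of-mass configuration space $X$ carries the metric in which the kinetic energy is $p^2=-\Delta$. A partition $a$ of the particles into clusters splits $X=X^a\oplus X_a$ into internal and intercluster coordinates. We write $a\le b$ if $a$ refines $b$. The partitions form a lattice with least element $\bz$ and greatest element $\bo$, and $X^{a\vee b}=X^a+X^b$. All subspaces of $X$ used below have the form $Y_0\otimes\R^d$. The Hamiltonians are
\[
H^b=(p^b)^2+\sum_{\bz<a\le b}V_a(x^a)\ \text{ in }L^2(X^b),\qquad H_b=H^b+p_b^2,\qquad H=H^{\bo}.
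\]
Each $V_a$ is real, compactly supported in $X^a$, and relatively compact with respect to $(p^a)^2$. This includes compactly supported pair potentials in $L^2(\R^3)$, and hence the first class of potentials in \cite{M}. We put $R(z)=(H-z)^{-1}$. The components of the T-matrix are $M_{ab}(z)=\delta_{ab}V_a-V_aR(z)V_b$.

A \emph{channel} $\alpha=(a,\lambda_\alpha,\psi_\alpha)$ consists of a partition $a<\bo$ and an eigenfunction $\psi_\alpha$ of $H^a$ with eigenvalue $\lambda_\alpha$. The eigenfunctions of each $H^a$ are chosen real and orthonormal. The free channel has $a=\bz$ and $\lambda_\alpha=0$. The \emph{thresholds} of $H^b$ are the numbers $\lambda_\alpha$ with $a<b$. The least $\lambda_\alpha$ among channels with at least three clusters is denoted by $\lambda^{(3)}$. We fix $\Lambda\le+\infty$ and assume throughout:
\begin{quote}
{\bf (R)} If $\bz<b<\bo$, if $\lambda<\Lambda$ is a threshold of $H^b$, and if $f\in\mathcal S(X^b)$, then $\la f,(H^b-\lambda+i\eps)^{-1}f\ra$ stays bounded as $\eps\downarrow0$.
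\end{quote}
This is void for $\Lambda\le\lambda^{(3)}$. For $N=d=3$ and $\Lambda>0$ it says that zero is neither an eigenvalue nor a virtual level of a pair, as in Faddeev's theory \cite{F}, on which \cite{M} rests. Embedded eigenvalues are allowed, and nothing is assumed about $H$ itself.

We shall see that the thresholds below $\Lambda$ form a sequence $\lambda_1<\lambda_2<\dots$ with no limit point below $\Lambda$. Put $I_m=(\lambda_m,\lambda_{m+1})$, where $\lambda_{m+1}=\Lambda$ if $\lambda_m$ is the last one. The wave operators
\[
W_\alpha^{\rm in/out}=\mathop{\text{s-lim}}_{t\to\mp\infty}e^{itH}e^{-itH_a}(\psi_\alpha\otimes\,\cdot\,)
\]
exist by Cook's argument. The operator $p_a^2+\lambda_\alpha$ is diagonalized by
\[
u\mapsto2^{-1/2}k^{n_a/2-1}\hat u(k\omega),\qquad k=\sqrt{E-\lambda_\alpha},\quad n_a=\dim X_a,
\]
where $\omega$ runs through the unit sphere $\mathbb S_a$ of $X_a$. In this representation $(W_\alpha^{\rm out})^*W_\beta^{\rm in}$ becomes $S_{\alpha\beta}(E)$, and $(W_\alpha^{\rm in/out})^*f$ becomes $\Gamma_\alpha^{\rm in/out}(E)f$. Grouping the channels by thresholds gives the spaces $\fh_m=\bigoplus_{\lambda_\alpha=\lambda_m}L^2(\mathbb S_a)$ and the blocks $S_{jm}$ and $\Gamma_m^{\rm in/out}$. By $\cE$ we denote the inversion $\omega\mapsto-\omega$.

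The form $(f,f')=\int ff'$ is bilinear, and $\dagger$ is the corresponding transposition. The inner product is $\la\cdot,\cdot\ra$, the open half-planes are $\C_\pm$, and $\la x\ra=(1+x^2)^{1/2}$. For a finitely meromorphic Fredholm function $A(z)$, invertible in a punctured neighborhood of $z_0$, we set
\[
\ord_{z_0}A=\frac1{2\pi i}\operatorname{tr}\oint_{z_0}A^{-1}(z)A'(z)\,dz .
\]
By \cite{GS}, the order is additive under products. For holomorphic $A$ it is positive exactly when $A(z_0)$ is not invertible. For $A(z)=A_0-z$ it is the algebraic multiplicity of the eigenvalue $z_0$.

The constructions of Secs.~3--6 are written for $H$. They apply equally to each $H^b$, with $X^b$ and $b$ in place of $X$ and $\bo$. The resulting objects carry the superscript $b$.

\section{Complex distortion of the Hamiltonian}

Let $L$ be any number such that each $V_a$ is supported in $\{|x^a|<L\}$.

\begin{lemma}\label{field}
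There are smooth gradient fields $v_b(x)=v^b(x^b)+x_b$ and a number $L'\ge L$ such that:

{\rm(i)} $v_b-x$ is bounded with all its derivatives, and $Dv_b\ge0$;

{\rm(ii)} $v_b(x)^c=0$ if $c\le b$ and $|x^c|\le L$;

{\rm(iii)} $v_b=v_{b\wedge c}$ on the set where $|x^a|>L'$ for all $a\le b$, $a\not\le c$.
\end{lemma}

\begin{proof}
Take $C$ with $|x^{a\vee c}|^2\le2C(|x^a|^2+|x^c|^2)$. Choose numbers $r_a$ with $r_\bz=0$ and $r_{a'}>r_a+C(2r_a+(L+1)^2)$ for $a'>a$. The function $\max_{a\le b}(r_a+|x_a|^2/2)$ is convex. Let $v_b$ be its gradient convolved with a nonnegative radial mollifier supported in the unit ball. A maximizing $a$ satisfies $|x^a|^2\le2r_a$, which gives (i) and (iii). If $|x^c|\le L+1$, a maximizing $a$ satisfies $a\ge c$, since otherwise $a\vee c$ would give a larger value. There the maximum depends on $x_c$ only, which gives (ii).
\end{proof}

Put $v=v_\bo$ and $\varphi_w(x)=x+wv(x)$. The monotonicity of $v$ and (ii) yield
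\begin{equation}\label{mono}
(x^c-y)\cdot v(x)\ge0\qquad(y\in X^c,\ |y|\le L).
\end{equation}
For $w>0$ the operator $\Theta_wf=(\det D\varphi_w)^{1/2}f\circ\varphi_w$ is unitary. By (ii) and \eqref{mono} with $y=0$, it commutes with the potentials. Thus
\[
H_w=\Theta_wH\Theta_w^{-1}=-\nabla\cdot(1+wDv)^{-2}\nabla+\upsilon_w+\sum V_a,
\]
with a bounded smooth function $\upsilon_w$. The coefficients are holomorphic for $\Real w>0$. We use
\[
w\in\cW=\{\Real w>0,\ \Img w\le0\},\qquad\kappa=1+w .
\]
The field $v_b$ turns $H_b$ into $H_{b,w}=H_w^b+\kappa^{-2}p_b^2$. Note that $\arg\kappa^{-2}$ takes all values in $[0,\pi)$.

Fix $\phi<\pi/2$ larger than $|\arg w|$ for the $w$ under consideration. The eigenvalues of $e^{-i\phi}(1+wDv)^{-2}$ have arguments in $[-\phi,\phi]$. Hence, uniformly for bounded $w$,
\begin{equation}\label{sect}
\Real\la u,e^{-i\phi}H_wu\ra\ge c\|\nabla u\|^2-C\|u\|^2 .
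\end{equation}
So $H_w=H_w^\dagger$ is a holomorphic family of elliptic operators with the same domain as $H$.

Let $\cD$ be the span of the Gaussians $\exp(-Me^{i\phi}(x-y)^2)$, with $M>0$ and complex $y$. For $f\in\cD$ the vector $f_w=\Theta_wf$ continues holomorphically in $w$ and keeps its Gaussian decay. If $f\in L^2$ is supported in $\{|x|\le L\}$, then $\Theta_wf=f$, and we put $f_w=f$.

\begin{lemma}\label{lower}
{\rm(a)} If $u\in\la x\ra^4L^2$ and $(f_w,u)=0$ for all $f\in\cD$, then $u=0$.

{\rm(b)} The operator $H_w$ has no spectrum in $\C_-$. For $f,f'$ of either kind,
\begin{equation}\label{matel}
(f_w,(H_w-\zeta)^{-1}f'_w)=(f,R(\zeta)f'),\qquad\zeta\in\C_-.
\end{equation}
\end{lemma}

\begin{proof}
(a) We use the Gaussian approximation of \cite{BT}. By monotonicity,
\[
\Real e^{i\phi}(\varphi_w(x)-\varphi_w(x'))^2\ge|x-x'|^2\cos\phi .
\]
Take $y=\varphi_w(x')$, where $x'$ is a Lebesgue point of $u$. As $M\to\infty$, the number $M^{\dim X/2}(f_w,u)$ tends to a nonzero multiple of $u(x')$.

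(b) By \eqref{sect}, the point $\zeta_1=-M_1e^{i\phi}$ with large $M_1$ lies in the resolvent set for all $w$ in a given bounded sector. Near $\zeta_1$, \eqref{matel} holds for real $w$, and hence for all these $w$. Suppose that (b) is known for the subsystems. Then $H_{c,w}-\zeta$ is invertible for $c<\bo$ and $\zeta\in\C_-$, since its fibers are invertible and \eqref{sect} controls them at infinity.

Take a standard $N$-body partition of unity $\sum\chi_c^2=1$ on a large scale $\ell$. Thus $\chi_\bo$ has compact support, the derivatives of all $\chi_c$ are $O(1/\ell)$, and $H_w=H_{c,w}$ on the support of $\chi_c$. The operator
\[
\chi_\bo(H_w-\zeta_1)^{-1}\chi_\bo+\sum_{c<\bo}\chi_c(H_{c,w}-\zeta)^{-1}\chi_c
\]
inverts $H_w-\zeta$ up to a compact operator and a term $O(1/\ell)$. So $H_w-\zeta$ is Fredholm, and its inverse is meromorphic in $\C_-$. Formula \eqref{matel} persists, and by (a) it excludes poles.
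\end{proof}

\section{An integral equation with separated channels}

Let $\cC$ be a finite set of channels containing the free one. It may also contain eigenfunctions of $H$, regarded as channels with $a=\bo$ and $L^2(X_a)=\C$. In this section we assume the following property, which will be verified in Theorem~\ref{induction}.
\begin{quote}
{\bf (E)} The vector $\Theta^a_w\psi_\alpha$, $w>0$, has a holomorphic continuation $\psi_{\alpha,w}$ to a neighborhood of $\cW$. Locally in $w$, the norm $\|e^{\eps|x^a|}\psi_{\alpha,w}\|$ is bounded for some $\eps>0$.
\end{quote}
By continuation, the $\psi_{\alpha,w}$ are eigenfunctions of $H^a_w$, orthonormal for the bilinear form. Put
\[
\cK=\bigoplus_{\alpha\in\cC}L^2(X_a),\qquad h=\bigoplus_{\alpha\in\cC}(\kappa^{-2}p_a^2+\lambda_\alpha).
\]
We identify $L^2(X)$ with the free component of $\cK$. The weight $\rho_b$ multiplies the components with $a<b$ by $\la x^b\ra^{-4}$ and annihilates all other components.

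Let $\fA_b$ be the closed span of the operators
\begin{equation}\label{elem}
|\eta\ra\la\eta'|\otimes\chi(p_b),\qquad\chi(\xi)=e^{-(\xi-\xi_0)^2},\quad\xi_0\in X_b,
\end{equation}
acting between two components with $a,a'\le b$, where $\eta\in\mathcal S(X_a\cap X^b)$ and $\eta'\in\mathcal S(X_{a'}\cap X^b)$. Its elements are the operators on these components which decompose over $\xi\in X_b$, with compact fibers that are norm continuous and vanish at infinity. One has
\begin{equation}\label{graded}
\fA_b\fA_c\subset\fA_{b\vee c}.
\end{equation}
For the free component this is the grading of the $N$-body algebra \cite[Ch.~9]{ABG}. The general case follows by embedding each $L^2(X_a)$ into $L^2(X)$ through a fixed unit vector of $L^2(X^a)$; see also \cite{DG}.

A factor from $\fA_c$ in \eqref{graded} may be replaced by $\rho_c^s$, $s>0$, or by an operator with a constant compact fiber over $X_c$. Indeed, these operators fall into $\fA_c$ after multiplication by $e^{-\eps p^2}$, and $e^{-\eps p^2}$ is an approximate unit for $\fA_b$.

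Let $1_x$ be the indicator of the unit ball centered at $x\in X$. We say that $A$ is \emph{localized at $b$} if
\[
\|1_xA1_y\|\le Ce^{-\eps(|x-y|+|x^b|)}
\]
for some $\eps>0$. A product of operators localized at $b$ and at $c$ is localized at $b\vee c$.

\begin{lemma}\label{swap}
Let $w\in\cW$ and $\zeta_0\in\C_-$. There are an operator $U=(U^\dagger)^{-1}$ in $\cK$, localized at $\bz$, and operators $D_b=D_b^\dagger\in\fA_b$ such that
\begin{equation}\label{B}
B:=U\big[(H_w-\zeta_0)^{-1}\oplus0\big]U^\dagger=(h-\zeta_0)^{-1}+\sum_{b>\bz}\rho_bD_b\rho_b .
\end{equation}
They are norm continuous in $(w,\zeta_0)$ and holomorphic for $\Img w<0$. The operator $U$ depends on $w$ only and is real for real $w$. On the component $\alpha$, the operator $U^\dagger$ equals $\psi_{\alpha,w}\otimes\,\cdot\,$ up to terms localized at partitions $e\not\le a$. For $c\le b$, the fiber of $D_c$ at $\xi\in X_b$ is the operator $D_c^b$ taken at $\zeta_0-\kappa^{-2}\xi^2$.
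\end{lemma}

\begin{proof}
Define $B_{[b]}$ recursively by $(H_{b,w}-\zeta_0)^{-1}=\sum_{c\le b}B_{[c]}$. All these resolvents decay exponentially off the diagonal as operators from $L^2$ to the Sobolev space of order two, by the argument of \cite{CT}.

Let $|x^b|=r$ be large, and let $c$ be the join of all $a\le b$ with $|x^a|<\delta r$. For small fixed $\delta$ we have $c<b$. By Lemma~\ref{field}, $H_{e,w}=H_{e\wedge c,w}$ in the ball of radius $\delta r/2$ about $x$, for every $e\le b$. By the resolvent identity, the two resolvents applied to $1_x$ differ by $O(e^{-\eps r})$. But the recursion, applied to the family $e\mapsto(H_{e\wedge c,w}-\zeta_0)^{-1}$, gives zero at $b$. Thus $B_{[b]}$ is localized at $b$. Its fibers map into the Sobolev space, so they are compact. They are norm continuous, and they vanish at infinity by \eqref{sect}. Hence $B_{[b]}\in\fA_b$.

We now exchange each eigenfunction with the unit vector of its own component. Fix a linear order of the partitions extending $<$. Let $U_{<b}$ be the product of the operators $O_c$, $\bz<c<b$, with later factors on the left, where recursively
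\[
O_b=1-\sum_\beta n_\beta n_\beta^\dagger\otimes1_{L^2(X_b)},\qquad n_\beta=U_{<b}\psi_{\beta,w}-e_\beta .
\]
The sum is over the channels with partition $b$, and $e_\beta$ is the unit vector of the one-dimensional component $\beta$ of $\cK^b$. Since $(n_\beta,n_{\beta'})=2\delta_{\beta\beta'}$, we have $O_b=O_b^\dagger=O_b^{-1}$, and $U_b=O_bU_{<b}$ maps $\psi_{\beta,w}$ to $e_\beta$. By (E), $O_b-1$ is localized at $b$. Put $U=U_\bo$. Every term of $U-U_a$ contains a factor $O_e-1$ with $e\not\le a$. This proves the statement about $U^\dagger$.

Expand $B$ in products of the $O_c-1$ and the $B_{[c]}$. Let $B_b$ collect the terms whose labels have join $b$. Then $B_b$ belongs to $\fA_b$ and is localized at $b$, and
\[
\sum_{c\le b}B_c=U_b\big[(H_{b,w}-\zeta_0)^{-1}\oplus0\big]U_b^\dagger .
\]
In particular $B_b=B_b^\dagger$. If $\beta$ has partition $b$, the row and column $\beta$ of the right-hand side are those of $(h-\zeta_0)^{-1}$, and the $B_c$ with $c<b$ do not contribute to them. After these diagonal entries are removed, $B_b$ acts between components with $a<b$ only. Dividing it on both sides by $\la x^b\ra^{-4}$ gives $D_b$. By localization, $D_b$ is the norm limit of its truncations in $x^b$, so $D_b\in\fA_b$. All estimates are locally uniform in the parameters. The remaining statements follow from the construction.
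\end{proof}

Let $\rho$ be the column $(\rho_b)_{b>\bz}$, and let $D=\operatorname{diag}(D_b)$. Put
\[
\nu=\zeta-\zeta_0,\qquad g=(h-\zeta)^{-1},\qquad G=1+\nu g=(h-\zeta_0)g .
\]
Our substitute for the Faddeev equations is
\begin{equation}\label{eq}
(1+K)T=-D,\qquad K=-\nu D\rho G\rho^\dagger .
\end{equation}
For $\zeta$ outside the spectrum of $h$, formula \eqref{B} gives
\begin{equation}\label{equiv}
U\big[(H_w-\zeta)(H_w-\zeta_0)^{-1}\oplus1\big]U^\dagger=1-\nu B=G^{-1}(1-\nu G\rho^\dagger D\rho).
\end{equation}
Recall that $1+A_1A_2$ and $1+A_2A_1$ are Schur complements of the same block matrix. Therefore $1+K$ and $H_w-\zeta$ are invertible or Fredholm together, and they have the same order as functions of $\zeta$. Inverting \eqref{equiv}, we find
\begin{equation}\label{res}
U\big[(H_w-\zeta)^{-1}\oplus0\big]U^\dagger=g-G\bt G,\qquad\bt=\rho^\dagger T\rho .
\end{equation}
Components with $a=\bo$ are annihilated by $\rho$ and split off. We delete them from now on and set
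\[
m_{ff'}=\big(Uf_w,(g-G\bt G)Uf'_w\big).
\]
For $\zeta\in\C_-$ this equals $(f,R(\zeta)f')$, minus the pole terms of those eigenfunctions of $H$ which belong to $\cC$.

\section{Solvability of the equation on the edges of the cuts}

A \emph{point} is a collection $q=(w,\zeta,\zeta_0,\pm)$. The sign selects the edge of the cuts:
\[
g_\alpha(q)=\kappa^2(p_a^2-\sigma_\alpha\pm i0)^{-1},\qquad\sigma_\alpha=\kappa^2(\zeta-\lambda_\alpha).
\]
A \emph{neighborhood} $\cQ$ of $q_0$ consists of the points with the same sign which lie in a small closed ball about $q_0$, have $w\in\cW$, and satisfy $\pm\Img\sigma_\alpha\le0$ for each channel with $\sigma_\alpha(q_0)\in[0,\infty)$. For these channels
\begin{equation}\label{time}
g_\alpha(q)=\mp i\kappa^2\int_0^\infty e^{\pm it(p_a^2-\sigma_\alpha)}dt,\qquad q\in\cQ .
\end{equation}
For $s\ge0$, the point $q-s$ is obtained by subtracting $\kappa^{-2}s$ from both $\zeta$ and $\zeta_0$. The submatrix $(K_{cc'})_{c,c'\le b}$ of $K(q)$ has the fiber $K^b(q-\xi^2)$ at $\xi\in X_b$. We call $q$ \emph{admissible} if $1+K^b(q-s)$ is invertible for all $\bz<b<\bo$ and all $s\ge0$.

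\subsection{Compactness of the iterated kernels}

We recall the estimates of \cite{K,IO}.

\begin{lemma}\label{kato}
Let $Y_1,Y_2$ be nonzero subspaces, $y_1,y_2$ the corresponding components of $x$, and $\varpi_i=\la y_i\ra^{-2}$.

{\rm(a)} If $Y_1\not\perp Y_2$, then $\|\varpi_1e^{itp^2}\varpi_2\|\le C\la t\ra^{-3/2}$.

{\rm(b)} $\int\|\varpi_1e^{itp^2}u\|^2dt\le C\|u\|^2$.

{\rm(c)} In all cases $\|\int\theta(t)\varpi_1e^{itp^2}\varpi_2\,dt\|\le C\sup|\theta|$. Bounded pointwise convergence of $\theta$ implies strong convergence of these operators and of their adjoints.
\end{lemma}

\begin{proof}
For (a), choose three coordinates of $y_1$ and three of $y_2+2tp_2$ whose commutator matrix is $ict$ times the identity, with $c\ne0$. By the Stone--von Neumann theorem, the norm is at most that of $\la y\ra^{-2}\la ctp\ra^{-2}$ in $L^2(\R^3)$. The Hilbert--Schmidt norm of this operator is $C|t|^{-3/2}$. Part (b) follows from (a) with $Y_1=Y_2$ by duality. In the nonorthogonal case (c) follows from (a). In the orthogonal case
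\[
|\la u',\varpi_1e^{itp^2}\varpi_2u\ra|\le\|\varpi_2e^{-itp_2^2}u'\|\,\|\varpi_1e^{itp_1^2}u\|,
\]
and (c) follows from (b).
\end{proof}

Thus $\rho g\rho^\dagger$ and its adjoint are bounded and strongly continuous on $\cQ$. Orthogonal subspaces, which come from disjoint pairs of clusters, prevent us from asserting norm continuity or compactness. The next lemma shows that this defect disappears upon iteration.

Put $\fC_b=C(\cQ;\fA_b)$. As generators we take the functions $A\in\fC_b$, of grade $b$, and the functions $A\rho_bg\rho_c$, of grade $b\vee c$. The grade of a product is the join of the grades of its factors. Let $\fN_b$ be the span of the products of grade $b$, closed in the supremum norm. Then $\fN_b\fN_c\subset\fN_{b\vee c}$ and $K_{bc}\in\fN_{b\vee c}$.

\begin{lemma}\label{power}
The set $\fC_b$ is an ideal of $\fN_b$, and it contains every product of $\dim X+2$ elements of $\fN_b$.
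\end{lemma}

\begin{proof}
Over $X_b$, a generator of grade at most $b$ has bounded fibers which, together with their adjoints, are strongly continuous in $(q,\xi)$. It therefore multiplies $\fC_b$ into itself.

By a \emph{word} of length $n$ we mean a product $W=A_n\mathsf g_nA_{n-1}\cdots\mathsf g_1A_0$. Here each block $A_i$ lies in some $\fC_c$, and each $\mathsf g_i$ has the form $\rho_cg\rho_{c'}$. Let $g^\tau$ be the part $t>\tau$ of \eqref{time} in the channels where that formula is used, and zero in the others. The difference $g-g^\tau$ is a bounded continuous function of the momenta, norm continuous in $q$. Substituting it for one $g$ fuses two blocks into one. Let $W^\tau$ be obtained by replacing every $g$ with $g^\tau$. We claim that
\begin{equation}\label{tail}
\sup_\cQ\|W^\tau\|\to0\quad(\tau\to\infty)\qquad\text{if }n>\dim X .
\end{equation}

Granting this, write $g^\tau=g-(g-g^\tau)$ and expand. By induction, every word is a limit of linear combinations of words of length at most $\dim X$, obtained from it by fusion. A product of $\dim X+2$ monomials of grade $b$ begins with a word containing the first $\dim X+1$ of them. After the fusions, one of these monomials lies entirely within a block. This block belongs to $\fC_b$, and hence so does the whole product.

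It remains to prove \eqref{tail}. The operators $\rho_c^{1/2}g^\tau\rho_{c'}^{1/2}$ are uniformly bounded. We attach the other halves of the weights to the blocks and approximate the results by sums of operators \eqref{elem} with continuous scalar coefficients. The remaining weights are then absorbed into the Schwartz functions. So it suffices to consider $N_n\chi_{n-1}N_{n-1}\cdots\chi_1N_1$, where the $\chi_i$ are Gaussians in the momentum and
\[
N_i=\la\eta_i'|\,g^\tau_{\alpha_i}\,|\eta_i\ra:\ L^2(X_{b_{i-1}})\to L^2(X_{b_i}).
\]
Here $\eta_i$ and $\eta'_i$ are Schwartz functions on the nonzero spaces
\[
Y_i=X_{a_i}\ominus X_{b_{i-1}},\qquad Y_i'=X_{a_i}\ominus X_{b_i}.
\]
The $N_i$ are uniformly bounded.

If $Y_i$ is orthogonal to $Y_i',\dots,Y'_{j-1}$, then it is contained successively in $X_{b_i},\dots,X_{b_{j-1}}$. It is therefore orthogonal to $Y_{i+1},\dots,Y_j$ as well. Since $n>\dim X$, the spaces $Y_1,\dots,Y_n$ cannot be mutually orthogonal. Hence $Y_i\not\perp Y_j'$ for some $i\le j$, and we take the least such $j$ for this $i$. The variable in $Y_i$ then moves freely during the steps $i,\dots,j$. Using the total time $t=t_i+\dots+t_j$ as a variable, we obtain
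\begin{equation}\label{sub}
N_j\chi_{j-1}\cdots\chi_iN_i={\rm const}\int_\tau^\infty\la\eta_j'|\,\big(e^{\pm itp^2}\tilde\eta\big)\otimes W_t\;dt,\qquad\tilde\eta\in\mathcal S(Y_i).
\end{equation}
The operator $W_t$ acts in the variables orthogonal to $Y_i$. We may assume here that the $\sigma_\alpha$ are nonreal, since the estimates will be uniform.

The norm of $W_t$ is bounded uniformly in $t$ and $\tau$. This is clear for $j=i$. For $j>i$, the operator $W_t$ is a composition of three kinds of maps. Step $i$ maps $L^2$ into $L^2(dt;L^2)$, by Lemma~\ref{kato}(b). Each intermediate step is a convolution in time, bounded in $L^2(dt;L^2)$ by (c) and Plancherel's theorem. Step $j$ maps this space back into $L^2$, by the dual of (b). Finally, since $Y_i\not\perp Y_j'$, part (a) bounds the integrand in \eqref{sub} by $Ct^{-3/2}$. So \eqref{sub} is $O(\tau^{-1/2})$, which proves \eqref{tail}.
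\end{proof}

\subsection{The Fredholm alternative}

\begin{lemma}\label{fred}
An admissible point $q_0$ has a neighborhood $\cQ$ consisting of admissible points, on which $1+K$ is Fredholm of index zero. Moreover, if $q_n\to q$ in $\cQ$, the $u_n$ are bounded and $(1+K(q_n))u_n$ converges, then $u_n$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Let $Z$ be a matrix with entries in $\fN_b$. With $n=\dim X+2$, put $P=\sum_{j<n}(-Z)^j$ and $C=(-Z)^n$. Then
\[
P(1+Z)=(1+Z)P=1-C,
\]
and $C$ has entries in $\fC_b$. So the fibers of $1+Z$ are Fredholm of index zero and have the stated compactness property.

Suppose that all fibers are invertible at $q_0$. Then their inverses exist and are uniformly bounded for $q$ near $q_0$. Otherwise the compactness property, together with the vanishing of $C$ as $\xi\to\infty$, would produce a null vector at $q_0$. The inverses are therefore strongly continuous. After shrinking $\cQ$, we get
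\[
(1+Z)^{-1}=P+(1+Z)^{-1}C\in1+\fN_b .
\]

Now keep track of the grades in all sums. Dropping the terms of grade $\not\le b$ is then a homomorphism $\pi_b$. We remove the grades from $1+K$ one at a time, in the chosen linear order. Suppose that $1+K=P'(1+K')$, where $P'$ is a product of invertible factors of the above kind and $K'$ has no grades preceding $b<\bo$. Then $\pi_b(1+K')=1+Z$, with $Z$ the part of $K'$ of grade $b$. By admissibility its fibers are invertible at $q_0$. The operator $(1+Z)^{-1}(1+K')-1$ has only grades following $b$.

In the end $1+K=P'(1+Z)$, with $Z$ of grade $\bo$, and with $P'$ and its inverse bounded and strongly continuous. Also $\pi_b(1+K)=\pi_b(P')$ for $b<\bo$. All assertions follow.
\end{proof}

\begin{lemma}\label{grushin}
Let $q_0$ be admissible and $r=\dim\ker(1+K(q_0))$. There are $f_1,\dots,f_r\in\cD$ and a continuous $r\times r$ matrix $F$ on a neighborhood $\cQ$, with $F(q_0)=0$, such that:

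{\rm(a)} $1+K(q)$ is invertible if and only if $F(q)$ is, and then $F^{-1}=(m_{f_if_j})$;

{\rm(b)} $\ord(1+K)=\ord F$ along any analytic disc in $\cQ$ on which $\rho g\rho^\dagger$ is holomorphic and $\det F\not\equiv0$;

{\rm(c)} $\|u\|\le C\sum_j|(Uf_{j,w},G\rho^\dagger u)|$ for $q\in\cQ$ and $u\in\ker(1+K(q))$.

If $r=0$, then $T$ is bounded and strongly continuous on $\cQ$. Conversely, $r=0$ if all $m_{ff'}$ with $f,f'\in\cD$ are bounded along a sequence $q_n\to q_0$ in $\cQ$ at which $1+K$ is invertible.
\end{lemma}

\begin{proof}
Let $(1+K(q_0))u=0$, and put $y=G\rho^\dagger u\in\la x\ra^4\cK$. Then $u=\nu D\rho y$ and $y=\nu By$. By \eqref{B}, $U^\dagger y$ has only a free component. If $(Uf_w,y)=0$ for all $f\in\cD$, then $y=0$ by Lemma~\ref{lower}(a), and so $u=0$. Hence we can choose $f_1,\dots,f_r$ such that the transpose of
\[
Yc=\sum_jc_j\,\rho GUf_{j,w},\qquad c\in\C^r,
\]
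is injective on $\ker(1+K(q_0))$.

The operator $D$ maps $\ker(1+K^\dagger)$ injectively into $\ker(1+K)$. Therefore the range of $DY$ is an $r$-dimensional complement to the range of $1+K(q_0)$. It follows that
\[
\begin{pmatrix}1+K&-DY\\ Y^\dagger&m^0\end{pmatrix},\qquad m^0_{ij}=(Uf_{i,w},gUf_{j,w}),
\]
is invertible at $q_0$. By Lemma~\ref{fred}, its inverse exists and is uniformly bounded near $q_0$, and hence is strongly continuous. Let $F$ be the lower right block of the inverse. It vanishes at $q_0$. Parts (a) and (b) follow by block elimination, and (c) follows from the bound on the inverse. The last assertion follows from (a) and $F(q_0)=0$.
\end{proof}

\subsection{Induction over the subsystems}

Fix $E_*<\Lambda$. We call a point \emph{physical} if $\zeta\in\C_-\cup(-\infty,E_*]$ and, in the case of real $w$, its sign is $+$. If $q$ is physical, so is $q-s$.

\begin{theorem}\label{induction}
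Each $H^b$, $b<\bo$, has finitely many eigenvalues in $(-\infty,E_*]$, counted with multiplicity, and their eigenfunctions have property {\rm(E)}. Let $\cC$ consist of these channels and the free one. Then all physical points are admissible. At such a point $1+K$ is invertible unless $\zeta$ is a threshold or an eigenvalue of $H$.
\end{theorem}

\begin{proof}
We prove by induction on $b<\bo$ the first statement, together with the invertibility of $1+K^b$ at all physical points. We omit the superscript $b$. In Steps 1--3 only the channels with $a<b$ are put into $\cC$. By the induction hypothesis, all physical points are admissible.

\emph{Step 1. Nonthreshold energies.} Let $E\le E_*$ not be a threshold, and let $\Img w<0$. Then $E$ is outside the spectrum of $h$. By Lemma~\ref{fred} and \eqref{equiv}, the resolvent of $H_w$ is finitely meromorphic near $E$. By \eqref{matel}, Lemma~\ref{lower}(a) and the spectral theorem, the pole at $E$ is at most simple. Its Riesz projection $\Pi_w$ satisfies
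\[
(f_w,\Pi_wf_w')=(f,\Pi f'),
\]
where $\Pi$ is the eigenprojection of $H$ at $E$. Thus $\Pi$ has finite rank, and $H$ has no other eigenvalues near $E$. The functions $(f,R(\zeta)(1-\Pi)f')$ are bounded near $E$ in $\C_-$.

\emph{Step 2. Thresholds.} Let $E\le E_*$ be a threshold, and let $w>0$. Apply Lemma~\ref{grushin} along $\zeta=E-i\eps$. By (R) and polarization, $r=0$. Hence the functions $(f,R(\zeta)f')$ are bounded in a whole lower half-disc about $E$, and there are no eigenvalues at or near $E$. With Step 1 and compactness, this proves the finiteness assertion.

\emph{Step 3. Property {\rm(E)}.} Let $\psi$ be a real eigenfunction with eigenvalue $E\le E_*$. Write $\psi=\Pi f^0$ with $f^0\in\cD$. Put $\psi_w=\Pi_wf^0_w$ for $\Img w<0$, and $\psi_w=\Theta_w\psi$ for $w>0$. In both cases
\begin{equation}\label{char}
(f_w,\psi_w)=(f,\psi),\qquad f\in\cD .
\end{equation}
For $\Img w<0$ the eigenvalue is isolated. There $\psi_w$ is holomorphic and decays exponentially, locally uniformly in $w$, by \cite{CT}.

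Let $w$ tend to $w_0>0$ with $\Img w<0$. The points $(w,E,\zeta_0,+)$ lie in a neighborhood of $(w_0,E,\zeta_0,+)$. By \eqref{equiv}, $u=\nu D\rho U\psi_w$ belongs to $\ker(1+K)$, and $U\psi_w=G\rho^\dagger u$. Lemma~\ref{grushin}(c) and \eqref{char} show that $u$ is bounded. So $\psi_w$ is bounded in $\la x\ra^4L^2$. By \eqref{char} and Lemma~\ref{lower}(a), it converges weakly to $\psi_{w_0}$. The reflection principle now continues $\psi_w$ to a disc about $w_0$, with values in $\la x\ra^4L^2$.

The function $\log\|1_x\psi_w\|$ is subharmonic in $w$. It is at most $C+4\log\la x\ra$ on the boundary of a smaller disc, and at most $C-\eps|x|$ on an arc of that boundary. The two-constants theorem gives uniform exponential decay near $w_0$. This proves (E).

\emph{Step 4.} Add to $\cC$ the eigenfunctions of $H^b$ with eigenvalues at most $E_*$. This does not affect admissibility. By Steps 1 and 2, the new functions $m_{ff'}$, from which the pole terms are subtracted, are bounded in $\C_-$ near every $E\le E_*$. Every physical point is a limit, within its neighborhoods, of points with $\zeta\in\C_-$. One takes $\zeta-i\eps$ for real $w$ and $q-\eps$ for nonreal $w$. So $1+K^b$ is invertible by Lemma~\ref{grushin}, and the induction is complete.

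For $b=\bo$, Step 1 and Lemma~\ref{grushin} give the last assertion.
\end{proof}

\section{The sheets neighboring the physical one}

From now on $\cC$ is as in Theorem~\ref{induction}. Given $t<E_*$ and $z\in\C_+$, choose $w\in\cW$ with $z-t\in\kappa^{-2}\R_+$, and put $q=(w,z,\zeta_0,\pm)$. The energies of the points $q-s$ fill the half-line which starts at $z$ and passes through $t$. We say that $z$ is \emph{accessible through $t\pm0$} if $q$ is admissible. It is a \emph{resonance through $t\pm0$} if, in addition, $1+K(q)$ is not invertible. The next lemma shows that this is the usual notion of resonance.

\begin{lemma}\label{sheet}
{\rm(a)} Let $z$ be accessible through $t\pm0$. Then $(f,R(\zeta)f')$ continues meromorphically from $\C_-$ to a disc about $z$, along the segment from $t\pm\eps$ to $z$. The germ is the same for all small $\eps>0$, and it equals $m_{ff'}$ in a neighborhood of $q$.

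{\rm(b)} Such a $z$ is a resonance if and only if it is a pole of one of these germs with $f,f'\in\cD$. Let $n(z)$ be the rank of the residue, as a bilinear form on $\cD$. Then $n(z)$ is the algebraic multiplicity of $z$ as an eigenvalue of the Hamiltonian distorted in the direction of that segment. It also equals $\ord_z(1+K)$ along any disc through $q$, parametrized by $\zeta$, on which $\rho g\rho^\dagger$ is holomorphic.

{\rm(c)} The point $z$ is accessible through $t\pm0$ if and only if no proper subsystem has a resonance through $t\pm0$ on the segment $(t,z]$. These notions do not depend on $w$, $\zeta_0$, $L$ or $E_*$.
\end{lemma}

\begin{proof}
Let $\cQ^\circ$ be the part of a neighborhood $\cQ$ of $q$ where no $\sigma_\alpha$ lies on the cut. If $t$ is not a threshold, then $\cQ^\circ=\cQ$. Otherwise it is the dense subset $\pm\Img\kappa^2(\zeta-t)<0$, whose half-lines cross the real axis on the side $\pm$ of $t$.

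For $q'\in\cQ^\circ$ all the points $q'-s$ are admissible and off the cuts. So the resolvent of $H_{w'}$ is meromorphic near the corresponding half-line. By \eqref{matel} and \eqref{res}, $m_{ff'}(q')$ is the continuation of $(f,Rf')$ along it. For fixed $\zeta$ near $z$, the allowed values of $w'$ form a nonempty convex set. By the monodromy theorem, $m_{ff'}(q')$ depends on $\zeta$ alone. By continuity, the same holds for $m_{ff'}$ and for the matrix $F$ of Lemma~\ref{grushin} in a smaller neighborhood of $q$. This proves (a).

Thus $F=F(\zeta)$ is holomorphic, with $\det F\not\equiv0$. By Lemma~\ref{grushin}, $z$ is a resonance exactly when some germ has a pole, and the order of $1+K$ is the same on all discs. On a disc in $\cQ^\circ$ with constant $w'$, this order is the algebraic multiplicity for $H_{w'}$, by \eqref{equiv}. That is the rank of the residue, by Lemma~\ref{lower}(a). This proves (b).

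If $q$ is not admissible, take a minimal $b$ for which some $1+K^b(q-s)$ is not invertible. Then $q-s$ is admissible for $H^b$, and its energy lies in $\C_+$ by Theorem~\ref{induction}. So it is a resonance of $H^b$. The converse is immediate. Independence of the choices follows from (b) by induction over the subsystems.
\end{proof}

Let $\Omega_m^\pm$ be the set of points accessible through $\lambda_m\pm0$, and let $\Omega_m=\Omega_m^+\cap\Omega_m^-$. To follow these points we fix $\mu>0$ and put
\begin{equation}\label{diag}
\kappa(z)=\frac{\mu}{\sqrt{z-\lambda_m}},\qquad q_\pm(z)=(\kappa(z)-1,z,-i,\pm),\qquad\text{so that}\quad\sigma_\alpha=\mu^2\,\frac{z-\lambda_\alpha}{z-\lambda_m}.
\end{equation}
This is possible in the region $\Real\kappa(z)>1$. The region is star-shaped about $\lambda_m$ and exhausts $\C_+$ as $\mu\to\infty$. For $\lambda_\alpha=\lambda_m$ we have the constant value $\sigma_\alpha=\mu^2$, and the other $\sigma_\alpha$ are nonreal. Hence $\rho g\rho^\dagger$ and $K$ are \emph{norm holomorphic} in $z$ along $q_\pm(z)$.

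\begin{lemma}\label{domain}
The set $\Omega_m^\pm$ is obtained from $\C_+$ by removing the rays $\lambda_m+(z_r-\lambda_m)[1,\infty)$. Here $z_r$ runs through the resonances of proper subsystems through $\lambda_m\pm0$, which form an at most countable set. The sets $\Omega_m^\pm$ and $\Omega_m$ are open and connected. If $t\pm0$ lies to the left of $\lambda^{(3)}$, then all of $\C_+$ is accessible through it.
\end{lemma}

\begin{proof}
Openness follows from \eqref{diag} and Lemma~\ref{fred}. The description of the complement is Lemma~\ref{sheet}(c). The resonances of each subsystem are isolated in its accessible set, so they are at most countable. The points $(w,\lambda_m,-i,\pm)$ with $\Img w<0$ are physical. By Lemma~\ref{fred}, each ray from $\lambda_m$ therefore has an accessible initial segment. An open star-shaped set meeting every ray is connected. Finally, to the left of $\lambda^{(3)}$ the subsystems have no essential spectrum. Their continuations are then the physical resolvents, which have no poles in $\C_+$.
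\end{proof}

Since $L$ is arbitrary, Lemma~\ref{sheet} defines meromorphic continuations $R_m^\pm(z):L^2_{\rm comp}\to L^2_{\rm loc}$ on $\Omega_m^\pm$. It also defines continuations $M_{ab,m}^\pm(z)$ of the components of the T-matrix, as forms on $C_0^\infty(X)$, which is the sense used in \cite{M}. The resonance multiplicities are denoted by $n_m^\pm(z)$. Note that $R_1^-=R$. Continuations from $\C_+$ into $\C_-$ are obtained by complex conjugation.

\section{Representations for the continued resolvent and T-matrix}

Fix $m$ and take $E_*>\lambda_m$. The subscripts $\pm$ refer to the points $q_\pm(z)$. Define $\gamma$, with values in $\fh_m$, by
\[
(\gamma u)_\alpha(\omega)=2^{-1/2}\kappa\,\mu^{n_a/2-1}\hat u_\alpha(\mu\omega)\quad(\lambda_\alpha=\lambda_m),\qquad\gamma^\sharp=\gamma^\dagger\cE .
\]
Only the channels with threshold $\lambda_m$ distinguish the two points, and Sokhotski's formula gives
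\begin{equation}\label{jump}
g_+-g_-=-2\pi i\,\gamma^\sharp\gamma,\qquad G_+-G_-=-2\pi i\nu\,\gamma^\sharp\gamma .
\end{equation}
By Lemma~\ref{kato}, the operators $\gamma\rho^\dagger$ and $\rho\gamma^\sharp$ are bounded. This justifies all products below. For $z\in\Omega_m^\pm$, and for $f$ supported in $\{|x|\le L\}$, put
\begin{equation}\label{def}
\Sigma^\pm=1\pm2\pi i\nu^2\gamma\bt_\pm\gamma^\sharp,\qquad\Phi^\pm f=\gamma(1-\nu\bt_\pm G_\pm)Uf .
\end{equation}
By Lemmas~\ref{fred} and \ref{sheet} and the analytic Fredholm theorem, these functions are finitely meromorphic. Their poles lie at resonances through $\lambda_m\pm0$.

In $\Omega_m$ we have $K_+-K_-=2\pi i\nu^2D\rho\gamma^\sharp\gamma\rho^\dagger$. The resolvent identity for \eqref{eq} gives
\begin{equation}\label{tt}
\bt_+-\bt_-=2\pi i\nu^2\,\bt_-\gamma^\sharp\gamma\,\bt_+=2\pi i\nu^2\,\bt_+\gamma^\sharp\gamma\,\bt_- .
\end{equation}
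Multiplying out and using \eqref{jump} and \eqref{tt}, we find
\begin{gather}
\Sigma^+\Sigma^-=\Sigma^-\Sigma^+=1,\qquad\Phi^+=\Sigma^+\Phi^-,\label{alg1}\\
(g_+-G_+\bt_+G_+)-(g_--G_-\bt_-G_-)=-2\pi i\,(1-\nu G_-\bt_-)\gamma^\sharp\gamma(1-\nu\bt_+G_+).\label{alg2}
\end{gather}
It remains to identify the operators \eqref{def} with scattering data.

\begin{lemma}\label{bdry}
Let $E\in I_m$ not be an eigenvalue of $H$, and let $E<E_*$ and $\mu^2>E-\lambda_m$. Then $\Omega_m^+$ contains an upper half-disc about $E$. As $z\to E$, we have strongly
\[
\Sigma^+(z)\to S_{mm}(E)^*,\qquad\Phi^+(z)f\to\Gamma_m^{\rm in}(E)f,
\]
the limits being weakly continuous representatives of these functions of $E$.
\end{lemma}

\begin{proof}
By \eqref{diag}, $\Img\sigma_\alpha\le0$ for $\lambda_\alpha\le\lambda_m$, while the other $\sigma_\alpha$ are negative at $z=E$. So $q_+(z)$ tends to the physical point $q_+(E)$ within its neighborhoods. By Theorem~\ref{induction} and Lemmas~\ref{fred} and \ref{grushin}, the strong limits exist. They are given by \eqref{def} at the real value $w=\kappa(E)-1$.

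Now fix $w>0$ and let $E$ vary, with $\mu=\kappa\sqrt{E-\lambda_m}$. The expressions \eqref{def} are weakly continuous in $E$. Indeed, $T$ is strongly continuous, and a change of $\mu$ amounts to a dilation, which is strongly continuous in the weighted spaces. It therefore suffices to identify them for almost every $E$.

Let $\cJ:\cK\to L^2(X)$ be the free component of $U^\dagger=U^*$. The evolution of the channel $\alpha$ leaves every set $\{|x^e|\le C\}$ with $e\not\le a$. By Lemmas~\ref{field}(iii) and \ref{swap}, the limits of $e^{itH_w}\cJ e^{-ith}$ are therefore the operators $\Theta_wW^{\rm in/out}$ composed with the inverse of the dilation $u(x)\mapsto\kappa^{n_a/2}u(\kappa x)$. This dilation turns the spectral representation of Sec.~2 into $u(E)=\gamma u$. We work in the transformed picture.

Put $\zeta=E-i\eps$ and $\widetilde R=\cJ^*(H_w-\zeta)^{-1}\cJ=g-G\bt G$. Taking Abel means in time and applying Plancherel's theorem, we get
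\begin{align*}
\la u',S^*u\ra&=\lim_{\eps\downarrow0}\frac{4\eps^2}{2\pi i}\int\la u',g(\bar\zeta)\widetilde R(\zeta)g(\bar\zeta)u\ra\,dE,\\
\la u',(W^{\rm in})^*f\ra&=\lim_{\eps\downarrow0}\frac\eps\pi\int\la u',g(\bar\zeta)\widetilde R(\zeta)Uf\ra\,dE .
\end{align*}
Let $I\subset I_m$ be a compact interval below $E_*$ containing no eigenvalues. Let $u,u'$ belong to the channels with threshold $\lambda_m$, with energy supports in the interior of $I$. The integrals over $\R\setminus I$ contribute $O(\eps^{1/2})$.

Put $\delta_\eps=\frac\eps\pi g(\zeta)g(\bar\zeta)$. Then
\[
\frac\eps\pi\,\rho G(\zeta)g(\bar\zeta)u=\rho(h-\zeta_0)\delta_\eps u .
\]
This is the Poisson integral of the square integrable function $E\mapsto\nu\rho\gamma^\sharp u(E)$, so it converges to that function in $L^2(dE)$. The factor containing $u'$ is treated in the same way. On $I$, the operators $T(\zeta)$ and the vectors $\rho G(\zeta)Uf$ are bounded and converge strongly. The term $g$ of $\widetilde R$ gives $\la u',u\ra$ and $\la u',Uf\ra$. Hence the two limits are
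\[
\int\la u'(E),\Sigma^+u(E)\ra\,dE\qquad\text{and}\qquad\int\la u'(E),\Phi^+f\ra\,dE .\qedhere
\]
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Assume {\rm(R)}, and let $\lambda_m<\Lambda$ be any threshold of the $N$-body system.

{\rm1)} The functions $S_{mm}(E)^*$ and $\Gamma_m^{\rm in}(E)$, $E\in I_m$, have finitely meromorphic continuations
\[
\Sigma_m^+(z):\fh_m\to\fh_m,\qquad\Phi_m^+(z):L^2_{\rm comp}(X)\to\fh_m
\]
to all of $\Omega_m^+$. The boundary values are attained strongly at each $E\in I_m$ which is not an eigenvalue of $H$. The poles are resonances through $\lambda_m+0$.

{\rm2)} The reduced scattering matrix $\Sigma_m=(\Sigma_m^+)^{-1}$ and the operator $\Phi_m=\Sigma_m\Phi_m^+$ continue meromorphically from $\Omega_m$ to all of $\Omega_m^-$. They are expressed through the T-matrix on the preceding sheet by \eqref{def} with the lower sign. Their poles are resonances through $\lambda_m-0$.

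{\rm3)} In the whole domain $\Omega_m$,
\begin{align}
R_m^+&=R_m^--2\pi i\,\Phi_m^\dagger\,\cE\,\Sigma_m^{-1}\,\Phi_m,\label{R}\\
M_{ab,m}^+&=M_{ab,m}^-+2\pi i\,V_a\Phi_m^\dagger\,\cE\,\Sigma_m^{-1}\,\Phi_mV_b .\label{M}
\end{align}
\end{theorem}

\begin{proof}
The intersections of $\Omega_m^\pm$ and $\Omega_m$ with the region $\Real\kappa(z)>1$ are connected, as in Lemma~\ref{domain}. By Lemma~\ref{bdry} and boundary uniqueness, $\Sigma^+$ and $\Phi^+$ do not depend on $\mu$, $L$ or $E_*$. By \eqref{alg1}, neither do $\Sigma^-$ and $\Phi^-$. Letting $\mu,L\to\infty$ and $E_*\to\Lambda$ proves 1) and 2), with $\Sigma_m=\Sigma^-$ and $\Phi_m=\Phi^-$.

Since $G_-$ and $\bt_-$ equal their transposes, \eqref{alg2} and Lemma~\ref{sheet}(a) give
\[
R_m^+-R_m^-=-2\pi i\,(\Phi^-)^\dagger\cE\,\Phi^+ .
\]
With \eqref{alg1} this is \eqref{R}. Formula \eqref{M} follows because $V_af\in L^2_{\rm comp}$ for $f\in C_0^\infty$.
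\end{proof}

\section{Resonances as zeros of the reduced scattering matrix}

For multicluster channels $\Sigma_m-1$ is in general not compact. Nevertheless the following holds.

\begin{theorem}\label{zeros}
The function $\Sigma_m$ is a finitely meromorphic Fredholm function in $\Omega_m$, and
\[
\ord_z\Sigma_m=n_m^+(z)-n_m^-(z),\qquad z\in\Omega_m .
\]
If $z$ is not a resonance through $\lambda_m-0$, then $\Sigma_m(z)$ has index zero. Such a $z$ is a resonance through $\lambda_m+0$ if and only if the equation $\Sigma_m(z)\mathcal A=0$ has a nonzero solution $\mathcal A\in\fh_m$. This in turn holds if and only if $z$ is a pole of the continuation of $S_{mm}^*$.
\end{theorem}

\begin{proof}
Consider the holomorphic matrix
\[
\begin{pmatrix}1+K_-&2\pi i\nu^2D\rho\gamma^\sharp\\-\gamma\rho^\dagger&1\end{pmatrix}.
\]
Elimination by the lower right entry reduces it to $(1+K_+)\oplus1$. Elimination by the upper left entry reduces it to $(1+K_-)\oplus\Sigma_m$. The triangular factors are finitely meromorphic with unit diagonal, so their order is zero. Hence
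\[
\ord(1+K_+)=\ord(1+K_-)+\ord\Sigma_m,
\]
and Lemma~\ref{sheet}(b) gives the formula. If $n_m^-(z)=0$, then $1+K_-$ and the triangular factors are holomorphic and invertible at $z$. So $\Sigma_m(z)$ and $1+K_+(z)$ have isomorphic kernels and cokernels. The remaining statements follow from Lemma~\ref{fred} and \eqref{alg1}.
\end{proof}

\section{Reduction to the physical sheet. Three and four particles}

\begin{corollary}\label{chain}
Let $z$ be accessible through $t\pm0$ for all $t\le\lambda_m$. Then, near $z$,
\begin{equation}\label{sum}
R_m^+=R-2\pi i\sum_{j\le m}\Phi_j^\dagger\,\cE\,\Sigma_j^{-1}\,\Phi_j,\qquad n_m^+(z)=\sum_{j\le m}\ord_z\Sigma_j,
\end{equation}
and likewise for $M_{ab}$. If $\lambda_m\le\lambda^{(3)}$, this holds in all of $\Omega_m^+$. If $\lambda_m<\lambda^{(3)}$, it holds in all of $\C_+$, and {\rm(R)} is not needed.
\end{corollary}

\begin{proof}
By Lemma~\ref{sheet}(a), the germ at $z$ is locally constant in $t$ between thresholds. So $R_j^-=R_{j-1}^+$ near $z$, and $R_1^-=R$. Now sum Theorems~\ref{main} and \ref{zeros} over $j$, and use Lemma~\ref{domain}.
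\end{proof}

Let now $N=d=3$, with pair potentials as in the first class of \cite{M}. Then $\lambda^{(3)}=0$ is the last threshold. So \eqref{sum} holds in the entire half-plane on each neighboring two-body sheet. On the three-body sheets it holds in the half-plane cut along the rays $z_r[1,\infty)$ issuing from the pair resonances. These cut half-planes are exactly the three-body sheets of the surface in \cite{M}.

To compare the two formulas, take $S_l=(S_{jk})_{j,k\le m}$. In \eqref{mot} the operators $S_l(z)$ and $\Gamma_l(z)=(\Gamma_j(z))_{j\le m}$ are the continuations of $S(E)$ and $\Gamma^{\rm out}(E)$ from $I_m$. On $I_m$ we have $S^{-1}=S^*$ and $\Gamma^{\rm in}=S^{-1}\Gamma^{\rm out}$. Hence $\Sigma_m^+=(S_l^{-1})_{mm}$ and $\Phi_m^+=(S_l^{-1}\Gamma_l)_m$. Let the index $<$ stand for all $j<m$. At the points of $\Pi_l^{\rm(hol)}$ where $S_{<<}$ is invertible, we obtain
\[
\Sigma_m=S_{mm}-S_{m<}S_{<<}^{-1}S_{<m},\qquad\Phi_m=\Gamma_m-S_{m<}S_{<<}^{-1}\Gamma_< .
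\]
Thus \eqref{sum} is \eqref{mot} with $S_l$ inverted by Gaussian elimination, and each factor so obtained continues to the whole sheet.

The remote two-body sheets of \cite{M} correspond to arbitrary sets of two-cluster thresholds. On them the parabolas can be removed without elimination. For distinct pairs $a,b$, let $c_{ab}$ and $s_{ab}$ be the cosine and sine of the angle between $X_a$ and $X_b$.

\begin{theorem}\label{remote}
Let $N=d=3$, with compactly supported pair potentials in $L^2$. There is $r\ge0$ such that, for all two-cluster channels, $\Gamma_\alpha(z)$ and the compact operators $S_{\alpha\beta}(z)-\delta_{\alpha\beta}$ continue holomorphically in the physical sheet to $\{z\in\C_+:|z|>r\}$. One may take $r=0$ if $|\lambda_\alpha|>c_{ab}^2|\lambda_1|$ for all such $\alpha$ and all $b\ne a$. Consequently, on every two-body sheet the representation \eqref{mot} persists in this region.
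\end{theorem}

\begin{proof}
Put $k_\alpha=\sqrt{z-\lambda_\alpha}$, $k_1=\sqrt{z-\lambda_1}$, and
\[
e_\alpha(\omega)=\psi_\alpha(x^a)e^{ik_\alpha\omega\cdot x_a},\qquad F_\alpha=\sum_{b\ne a}V_be_\alpha .
\]
Up to normalizing factors, $(\Gamma_\alpha f)(\omega)$ and the kernel of $S_{\alpha\beta}-\delta_{\alpha\beta}$ are
\[
(e_\alpha(-\omega),f)-(F_\alpha(-\omega),R(z)f),\qquad(e_\alpha(-\omega),F_\beta(\omega'))-(F_\alpha(-\omega),R(z)F_\beta(\omega')).
\]
The exchange term $(e_\alpha,V_ae_\beta)$ is computed in \cite[Sec.~4.2]{M}. It is a product of entire form factors divided by an explicit denominator. It is shown there that the zeros of the denominator fill a bounded set, which is real under the stated inequality.

To all other terms we apply the distortion. Represent $\psi_\alpha$ as the convolution of $-V_a\psi_\alpha$ with the Yukawa kernel. By \eqref{mono}, the function $\Theta_we_\alpha$ is then holomorphic in $w$, and
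\[
|\Theta_we_\alpha|\le C\exp\big(-|\lambda_\alpha|^{1/2}\Real\kappa\,|x^a|+|\Img(\kappa k_\alpha)|\,|x_a|\big).
\]
On the support of $V_b$ we have $|x^a|=s_{ab}|x|+O(1)$ and $|x_a|=c_{ab}|x|+O(1)$. So the distorted expressions are holomorphic in $(w,z)$ provided that
\begin{equation}\label{cond}
0\le-\arg\kappa<\arg k_1,\qquad c_{ab}|\Img(\kappa k_\alpha)|<s_{ab}|\lambda_\alpha|^{1/2}\Real\kappa\quad\text{for all }\alpha,\ b\ne a .
\end{equation}
The first condition puts $z$ in the resolvent set of $H_w$, by Lemmas~\ref{sheet} and \ref{domain}. For each $z$, the set of $w$ satisfying \eqref{cond} is convex. For small $\Img k_\alpha$ it contains the real $w$, where the expressions do not depend on $w$. They therefore give the continuation to the stated region, provided that these sets are nonempty there.

Take $-\arg\kappa$ close to $\arg k_1$, and write $y_\alpha=\Img k_\alpha$, $y_1=\Img k_1$. Since $\Img k_\alpha^2=\Img k_1^2$ and $0\le y_\alpha^2-y_1^2\le\lambda_\alpha-\lambda_1$, we have
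\[
\frac{|\Img(k_\alpha\bar k_1)|}{\Real k_1}=\frac{y_\alpha^2-y_1^2}{y_\alpha}\le\min\big\{2|k_\alpha-k_1|,\ (\lambda_\alpha-\lambda_1)^{1/2}\big\}.
\]
The first bound tends to zero as $z\to\infty$. The second gives \eqref{cond} for all $z\in\C_+$ when $|\lambda_\alpha|>c_{ab}^2|\lambda_1|$. The kernels obtained are continuous in $\omega$ and $\omega'$, which gives compactness.
\end{proof}

Finally, we show that \eqref{mot} has no literal analogue for four particles.

\begin{proposition}
Let $N=4$. Let $V_{12}\in C_0^\infty$ have two distinct negative eigenvalues $\lambda_\alpha,\lambda_\beta$. Let $V_{13}=\eps V$ with $0\ne V\in C_0^\infty$, and let the other potentials vanish. Fix an interval $I$ above $\lambda_\alpha$ and $\lambda_\beta$. For small $\eps\ne0$, the function $S_{\alpha\beta}(E)$ is not the weak nontangential boundary value of a function meromorphic on either side of $I$.
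\end{proposition}

\begin{proof}
For $b=(123)(4)$ the momentum $p_b$ is conserved. So $S_{\alpha\beta}(E)$ only connects directions with
\[
\frac{|\omega_b|}{|\omega_b'|}=\Big(\frac{E-\lambda_\beta}{E-\lambda_\alpha}\Big)^{1/2}.
\]
The right-hand side is strictly monotone in $E$. Let $\mathcal A$ and $\mathcal A'$ be supported in zones of the sphere on which $\log|\omega_b|$ varies sufficiently little. Then $\la\mathcal A,S_{\alpha\beta}(E)\mathcal A'\ra$ vanishes on a subinterval of $I$. If it were a boundary value, it would vanish on all of $I$, by the Luzin--Privalov theorem. Such functions span a dense set, so we would have $S_{\alpha\beta}=0$ on $I$.

On the other hand, Cook's formula and dominated convergence show that $\eps^{-1}S_{\alpha\beta}$ tends to the Born term as $\eps\to0$, weakly on a dense set of wave packets. Apart from the conservation laws and a nonzero factor, the kernel of that term is
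\[
\widehat V(\xi)\,\widehat{\psi_\alpha\psi_\beta}(c\xi),\qquad c\ne0,
\]
where $\xi$ is the suitably scaled momentum transferred to particle 3. This is a product of two nonzero real analytic functions, and at each $E\in I$ the vector $\xi$ fills an open set. Hence $S_{\alpha\beta}\ne0$ on $I$ for small $\eps\ne0$.
\end{proof}

\end{document}
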